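\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\A{{\cal A}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\H{{\cal H}}
\def\K{{\cal K}}
\def\N{{\cal N}}
\def\Ad{{\mathrm{Ad}}\,}
\def\Diff{{\mathrm{Diff}}}
\def\Sp{{\mathrm{sp}}\,}
\def\Om{\Omega}
\def\a{\alpha}
\def\e{\varepsilon}
\def\th{\theta}

\title{\huge An Unconditional Dichotomy\\ in Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a local conformal net on $S^1$. We prove that either $\A$ is
completely rational or the lowest weights of its irreducible sectors take
continuum many values. This removes from the dichotomy of Longo and Xu the
assumption that every irreducible sector has a conjugate. It follows that each
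of the following properties is equivalent to complete rationality: there are
at most countably many irreducible sectors; all lowest weights are rational
numbers; every representation is a direct sum of irreducible ones. The proof
combines the topological sector of $\A\otimes\A$ with energy estimates and
polynomial approximation on countable sets.
\end{abstract}

\section{Introduction}

This paper concerns the number of superselection sectors of a chiral conformal
field theory. By a conformal net we mean an irreducible, local, diffeomorphism
covariant net of von Neumann algebras on $S^1$. We first recall what is known,
and then describe our result and its proof.

{\it Complete rationality.} Let $E\subset S^1$ be a union of two intervals with
disjoint closures, and let $E'$ be the interior of its complement. The
$\mu$-index $\mu_\A$ of a conformal net $\A$ is the Jones index of
\[
\A(E)\subset\hat\A(E)\equiv\A(E')'\ .
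\]
The net is completely rational if it is split, strongly additive and has finite
$\mu$-index. Its representations then form a modular tensor category
\cite{KLM}. The first condition always holds \cite{MTW}, and the second follows
from the third \cite[Th.~5.3]{LX}. Thus $\A$ is completely rational exactly
when $\mu_\A<\infty$.

{\it The dichotomy.} Longo and Xu \cite[Th.~4.9]{LX} proved that a split
conformal net is either completely rational or has uncountably many irreducible
sectors, \emph{provided that every irreducible sector has a conjugate}, that
is, has finite index. The proviso is a real restriction. They also showed that
$(\A\otimes\A)^{\rm flip}$ violates it whenever $\A$ is not completely
rational. We know of no earlier result that dispenses with it, even for nets
with finitely many irreducible sectors.

We remove the proviso and strengthen the conclusion. For an irreducible
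representation $\pi$, let $h_\pi$ be the lowest eigenvalue of its conformal
Hamiltonian. Theorem \ref{main} says:
\begin{quote}
\emph{Either $\A$ is completely rational, or the numbers $h_\pi$ form a set of
the cardinality of the continuum.}
\end{quote}
So the number of irreducible sectors of any conformal net is finite or
$2^{\aleph_0}$. We also obtain a converse to Vafa's theorem \cite{V} on the
rationality of conformal weights, and we show that semisimplicity of the
representation category forces it to be finite and rigid.

{\it Topological sectors.} In \cite{LX} the topological sector of the
$2$-orbifold is shown to have index $4\mu_\A$, and the hypothesis on conjugates
makes this index finite. We use the same sector differently. It provides a
semifinite weight $\psi$ on $M=\hat\A(E)$, whose finiteness implies
$\mu_\A<\infty$. It also provides endomorphisms $\a_t$ of $M$ that shrink both
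components of $E$ by a factor $e^{-t}$. On the Hilbert space of $\psi$ they are
similar to $e^{-tL_0}$ in a true representation of $\A\otimes\A$.

{\it The energy estimates.} Let $\omega$ be the vacuum state. One may picture
$\omega\cdot\a_t$ as the distribution at time $t$ of a diffusing charge. Up to
technical details, we prove three statements about an event $x\in M$.
\begin{itemize}
\item If $x$ is seen in a state of energy $t^2$, then
$\omega(\a_t(x))\geq e^{-Ct}$.
\item If there are only countably many weights, such a bound holds already at
some time $j\leq\e t$, with an exponent independent of $\e$.
\item If $\omega(\a_j(x))\geq e^{-Ct}$, then $x$ is seen in a state of energy
$O(jt)$.
\end{itemize}
Together they allow us to halve the energy of a state. Iterating, we find that
the charge does not escape to infinity, and this makes $\psi$ finite.

{\it Earlier work.} Besides \cite{LX} and \cite{MTW}, we rely on the theorem of
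Henriques and Tener \cite{HT} that the vacuum energy levels are finite
dimensional, on an operator identity proved in \cite{BDL}, and on the energy
inequality of Fewster and Hollands \cite{FH}. Weights with geometric modular
group go back to \cite{L}. For completely rational nets, $\psi$ is a multiple
of a state studied in \cite{KLM,X}. The representation in Sect.~\ref{annulus}
is the annulus sector of \cite{BDH}, and is an instance of the fusion of twisted
representations \cite{MS}. Lemma \ref{approx} adapts the scaling argument of
Fredenhagen and J\"or{\ss} \cite{FJ}. Lemma \ref{bulk} is in the spirit of
Casini's form of the Bekenstein bound \cite{Ca}.

\section{Conformal nets on $S^1$}

We follow the definitions of \cite[Sect.~3]{LX}. The net $\A$ acts on $\H$,
with vacuum vector $\Om$, projective representation $U$ of $\Diff(S^1)$ and
central charge $c>0$. We freely use additivity, Haag duality, the split
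property, and the fact that the eigenspaces of $L_0$ on $\H$ are finite
dimensional \cite[Th.~4.1]{HT}. For modular theory see \cite{T}.

We parametrize $S^1$ by the angle $\th$, and $I=(-\pi/2,\pi/2)$. Spectral
projections are written $[B\geq s]$, and $P_N\equiv[L_0<N]$. The letter $C$
denotes positive constants that may change from line to line and depend only on
$\A$, unless a subscript says otherwise.

If two diffeomorphisms agree on a $2$-interval $F$, they act in the same way on
$\hat\A(F)$, because their quotient is implemented by an element of $\A(F')$.

\subsection{Representations}

All representations act on separable Hilbert spaces. Let $G$ be the universal
cover of the M\"obius group. Every representation $\pi$ is covariant under a
canonical unitary representation $U_\pi$ of $G$. Up to a phase,
\begin{equation}\label{inner}
U_\pi(g)=\pi(U(g_1))\cdots\pi(U(g_n))
\end{equation}
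whenever $g=g_1\cdots g_n$ with the $g_i$ close to the identity and localized in
intervals \cite{DFK,He}. Its Hamiltonian $L_0^\pi$ is positive \cite{W}, and
$e^{2\pi iL_0^\pi}$ commutes with $\pi$. For irreducible $\pi$ we thus have
$\Sp L_0^\pi\subset h_\pi+\mathbb N_0$. We put
\[
\Sigma\equiv\bigcup_{\pi\ \rm irreducible}\Sp L_0^\pi\ .
\]
This set is countable if and only if the set of the $h_\pi$ is.

Let $\Lambda_I$ be the dilation group of $I$, and let $\delta_t$ be the map
$\tan\frac\th2\mapsto e^{-t}\tan\frac\th2$. Given a positive energy
representation $V$ of $G$, define $\nabla$ by
$\nabla^{iu}=V(\Lambda_I(-2\pi u))$. In the vacuum representation this is the
modular operator of $\A(I)$. For $t\geq0$,
\begin{equation}\label{bdl}
\nabla^{1/4}V(\delta_t)\supset e^{-tL_0}\nabla^{1/4},\qquad
\nabla^{1/2}V(\delta_t)\supset V(\delta_{-t})\nabla^{1/2}.
\end{equation}
The first relation is the identity of \cite[Sect.~2]{BDL}. The second follows by
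combining it with the same identity for $I'$.

Let $Y$ be any rotate of $(L_1+L_{-1})/2$. The generator of $V(\delta_t)$ and
$-\frac1{2\pi}\log\nabla$ are of this form. For integer $N\geq1$,
\begin{equation}\label{gauss}
\|e^{\vartheta Y}P_N\|\leq e^N(\cos\vartheta)^{-2N},\qquad|\vartheta|<\pi/2\ .
\end{equation}
Indeed the Gauss decomposition gives
$\|e^{\vartheta(L_1+L_{-1})/2}\xi\|
=\|(\cos\vartheta)^{-L_0}e^{\tan\vartheta\,L_1}\xi\|$ for vectors of bounded
energy, while $\|L_1P_N\|\leq N$ and $L_1^NP_N=0$.

\subsection{The stress-energy tensor}

We identify a smooth real function $f$ with the vector field $f\partial_\th$.
The self-adjoint generator $T(f)$ of its flow is normalized by
$\omega(T(f))=0$, so that $T(1)=L_0$. It is affiliated with $\A(K)$ if $f$ is
supported in $K$. It is relatively bounded with respect to $L_0$, hence
$|T(f)|\leq C_f(1+L_0)$ as forms. The smooth vectors for $L_0$ are a common
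core, so $T(f_1)+T(f_2)\subset T(f_1+f_2)$. See \cite{CW,FH} for these facts.

We need two classes of fields: positive ones, and those which have zeros, all
with slope $\pm1$. Set
\[
\beta(f)\equiv\frac c{48\pi}\int\frac{f'^2-f^2\pm1}{f}\,d\th\ ,\qquad
\hat T(f)\equiv T(f)+\beta(f)\ ,
\]
with the sign $+$ in the first case and $-$ in the second. The Schwarzian
transformation law of $T$ then reads
\begin{equation}\label{cov}
U(g)\hat T(f)U(g)^*=\hat T(g_*f),\qquad g\in\Diff(S^1)\ .
\end{equation}
For an interval $K$, let $k_K$ be the M\"obius field that is positive on $K$ and
vanishes at its endpoints with slopes $\pm1$. Then $\beta(k_K)=0$, and the
modular operator of $(\A(K),\Om)$ is $e^{-2\pi T(k_K)}$.

We call $\int_Kd\th/|f|$ the \emph{time} of $f$ on $K$. Suppose that $f$ and $k$
have no zeros on $K$, coincide outside a compact subinterval of $K$, and have
equal time on that subinterval. Then $f=g_*k$ for some $g\in\Diff(K)$.

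The energy inequality of \cite{FH} gives
\begin{equation}\label{qei}
T(f)\geq-\frac c{48\pi}\int\frac{f'^2}f\,d\th\ ,\qquad f>0\ .
\end{equation}
Applying it to $\lambda\pm f$ with $\lambda=2\|f\|_\infty+N^{-1/2}\|f'\|_2$, we
get for every real $f$
\begin{equation}\label{comp}
\|P_NT(f)P_N\|\leq C\big(N\|f\|_\infty+\sqrt N\,\|f'\|_2\big)\ .
\end{equation}

\section{States of bounded energy}

In this section we show that states of bounded energy are normal on local
algebras, uniformly in the representation. It will follow that every point in
the spectrum of a conformal Hamiltonian belongs to $\Sigma$.

\subsection{Approximation by localized vectors}

Let $U_0$ and $V$ be positive energy representations of $G$ on $\H_0$ and $\K$,
and let $\Om_0$ be a $U_0$-invariant unit vector. Here $L_0$ and $\nabla$ refer
to $V$. Let $\F\subset B(\H_0,\K)$ be a weakly closed subspace such that
$\F\Om_0$ is dense. Assume that $\F$ is stable under $X\mapsto V(g)XU_0(g)^*$
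for $g=\Lambda_I(u)$ and for $g=\delta_t$, $t\geq0$. Integration over
$\Lambda_I$ gives, for $F\in C_c^\infty(\mathbb R)$ and $X\in\F$,
\begin{equation}\label{filter}
F(\log\nabla)X\Om_0=X_F\Om_0,\qquad X_F\in\F,\quad
\|X_F\|\leq\|\hat F\|_1\|X\|\ .
\end{equation}
We fix smooth cutoffs $0\leq\chi_n\leq1$, equal to $1$ on $[-n,n]$ and to $0$
outside $[-n-1,n+1]$, with ramps of a fixed shape. For
$F(u)=\chi_n(u)e^{\nu u}$ and $|\nu|\leq1/2$ we have $\|\hat F\|_1\leq Ce^n$.

\begin{lemma}\label{approx}
Let $\N$ be a self-adjoint operator with spectrum in $\mathbb N_0$. Assume that
$e^{-\N}=De^{-sL_0}$, where $s>0$ and $D$ is positive, bounded, invertible,
commutes with $V$, and satisfies $D\F\subset\F$. Let $N\geq1$ be an integer and
$\nu\in\{0,1/2\}$. For every $\xi$ in a dense subspace of $[\N<N]\K$ there are
$X_k\in\F$, $k\in\mathbb N$, with
\[
\|X_k\|\leq C_\xi\,e^{C_DNk},\qquad
\|\nabla^\nu X_k\Om_0-\xi\|\leq C_\xi\,e^{-k}\ ,
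\]
where $C_D$ depends only on $\|D\|$.
\end{lemma}
\begin{proof}
By (\ref{filter}) the vectors $\zeta=\nabla^{1/4}X\Om_0$ are dense, where
$X\in\F$ and $X\Om_0$ is in the domain of $\nabla^{1/4}$. By (\ref{bdl}),
$e^{-\N}\zeta$ has the same form, with $X$ replaced by
$DV(\delta_s)XU_0(\delta_s)^*$. For $n<N$ the polynomials
\[
p_k(z)=(e^nz)^k\prod_{0\leq i<n}\frac{z-e^{-i}}{e^{-n}-e^{-i}}
\]
satisfy $\|p_k(e^{-\N})-[\N=n]\|\leq C_ne^{-k}$. Hence $\xi=[\N<N]\zeta$ is
within $C_\xi e^{-k}$ of a vector $\nabla^{1/4}Z_k\Om_0$, with $Z_k\in\F$ and
$\|Z_k\|\leq C_\xi e^{C_DNk}$.

Now apply $\chi_{8k}(\log\nabla)$ to both vectors. By (\ref{gauss}), $\xi$ is in
the domain of $\nabla^{\pm1/8}$, so it changes by at most $C_\xi e^{-k}$. By
(\ref{filter}), the other vector becomes $\nabla^\nu X_k\Om_0$ with
$\|X_k\|\leq Ce^{8k}\|Z_k\|$.
\end{proof}

\subsection{Uniform normality}

\begin{proposition}\label{normal}
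Let $\pi$ be a representation of $\A$, $N\geq1$ an integer and $K$ an interval
of length $|K|$.

$(a)$: For every unit vector $\xi\in P_N\H_\pi$ and every $x\in\A(K)$,
\[
|\langle\xi,\pi(x)\xi\rangle-\omega(x)|\leq CN^2|K|\,\|x\|\ .
\]

$(b)$: If a bounded sequence $x_i\in\A(K)$ tends weakly to $0$, then
$\|P_N\pi(x_i)P_N\|\to0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{approx} with $I'$ in place of $I$. We take for $\F$ the
operators $\H\to\H_\pi$ that intertwine $\A(I)$. This space contains a unitary,
as $\A(I)$ is a type III factor. We take $s=1$ and let $\N$ be the integer part
of $L_0^\pi$. Then $D$ is a function of $e^{2\pi iL_0^\pi}$ and $\|D\|\leq e$.
It suffices to treat unit vectors $\xi$ in the resulting dense subspace. Let
$X_k$ be their approximants for $\nu=0$.

For $x\in\A(I)$ with $\|x\|\leq1$, put
\[
F_x(e^{-t})\equiv
\langle\xi,U_\pi(\delta_t)\pi(x)U_\pi(\delta_t)^*\xi\rangle,\qquad
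F_x(0)\equiv\omega(x)\ .
\]
Let $\Delta,J$ be the modular objects of $(\A(I),\Om)$, let $R=(-1)^{L_0}$, and
set $\tilde x=JRx^*RJ\in\A(I)$. Then
$R\Delta^{1/4}x\Om=\Delta^{1/4}\tilde x\Om$. Define $F_x(-z)=F_{\tilde x}(z)$
for $z>0$. By (\ref{gauss}), $F=F_x$ extends holomorphically to both half-planes
$\pm\Re z>0$, with
\begin{equation}\label{half}
|F(z)|\leq e^{2N}|\cos\arg z|^{-4N},\qquad |F|\leq1\ \text{ on }\mathbb R\ .
\end{equation}

We claim that $F$ is also holomorphic near $0$. As $X_k^*X_k\in\A(I)'$, the
function
\[
F_k(z)\equiv\langle\Delta^{-1/4}X_k^*X_k\Om,\ z^{L_0}\Delta^{1/4}x\Om\rangle
\]
is holomorphic in the unit disc and bounded there by $C_\xi e^{CNk}$. By
(\ref{bdl}), on $[-1,1]$ it is given by the formulas for $F$ with $X_k\Om$ in
place of $\xi$. So $|F_k-F|\leq C_\xi e^{-k}$ on $[-1,1]$. The two-constants
theorem in the upper and lower half-discs gives
\[
|F_{k+1}(z)-F_k(z)|\leq C_\xi\,e^{-k+CNk|z|}\ .
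\]
Thus $F_k\to F$ uniformly on a disc of radius $2r$, where $r=1/(CN)$ does not
depend on $\xi$. This proves the claim.

The function $\log^+|F|$ is subharmonic, and the logarithm of the bound in
(\ref{half}) is integrable over $|z|=r$. Hence $|F|\leq e^{CN}$ for
$|z|\leq r/2$, uniformly in $\xi$ and $x$. A second use of the two-constants
theorem gives $|F|\leq C$ for $|z|\leq1/(CN^2)$. By the Schwarz lemma,
$|F(z)-\omega(x)|\leq CN^2|z|$ there, and so for all real $z$. After a rotation,
$K=\delta_tI$ with $e^{-t}=\tan(|K|/4)$. This proves $(a)$ for $|K|\leq\pi$, and
the remaining case is trivial.

For $(b)$, note that $F_x^{(n)}(0)$ is linear in $x$ and is bounded by
$C_{n,N}\|x\|$. Being the limit of $F_k^{(n)}(0)$, it vanishes on the kernel of
the normal finite rank map $x\mapsto[L_0=n]\Delta^{1/4}x\Om$. So if $x_i\to0$
weakly in $\A(I)$, all Taylor coefficients of the functions $F_{x_i}$ tend to
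$0$, for any choice of the unit vectors $\xi_i$. These functions are locally
uniformly bounded on $\{|z|<r/2\}\cup\{\Re z>0\}$. By Vitali's theorem they tend
to $0$ at every $z>0$, which is $(b)$.
\end{proof}

\subsection{Limits of sectors}

\begin{proposition}\label{closed}
Let $\pi$ be a representation and $m$ a probability measure on $\Sp L_0^\pi$.
There is a representation $\pi'$ with a unit vector whose spectral measure for
$L_0^{\pi'}$ is $m$. If $m$ is a point mass, $\pi'$ can be chosen irreducible.
In particular $\Sp L_0^\pi\subset\Sigma$, and $\Sigma$ is closed.
\end{proposition}
\begin{proof}
Let $\mathfrak B$ be the $C^*$-algebra generated by all the $\pi(\A(K))$ and by
the $C_0$-functions of $L_0^\pi$. Let $\mathfrak J$ be the set of
$Z\in\mathfrak B$ with $\|Z-P_NZP_N\|\to0$. For local $x$, the map
$\th\mapsto e^{i\th L_0^\pi}\pi(x)P_N$ is norm continuous by
Prop.~\ref{normal}$(b)$. Hence $\|(1-P_{N'})\pi(x)P_N\|\to0$ as $N'\to\infty$,
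and $\mathfrak J$ is an ideal.

Extend $m$ to a state of $\mathfrak B$, pure if $m$ is a point mass, and let
$\sigma$ be its GNS representation. The state has norm one on $\mathfrak J$, so
$\sigma$ is non-degenerate on $\mathfrak J$. If a bounded sequence
$x_i\in\A(K)$ tends strongly to $0$, then $\|\pi(x_i)Z\|\to0$ for
$Z\in\mathfrak J$, again by Prop.~\ref{normal}$(b)$. Thus $\pi'=\sigma\cdot\pi$
is normal on each $\A(K)$.

The map $g\mapsto U_\pi(g)Z$ is norm continuous for $Z\in\mathfrak J$, so
$\sigma\cdot U_\pi$ is strongly continuous. By (\ref{inner}) it equals
$U_{\pi'}$, since $G$ has no non-trivial character. Therefore
$\sigma(F(L_0^\pi))=F(L_0^{\pi'})$ for $F\in C_0(\mathbb R)$. It follows that
$\pi'$ generates $\sigma(\mathfrak B)''$ and that the GNS vector has spectral
measure $m$. The GNS space is separable because $\pi'$ is cyclic and locally
normal.

Finally, a countable direct sum of suitable irreducible representations has
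spectrum $\overline\Sigma$. So $\overline\Sigma\subset\Sigma$.
\end{proof}

\section{The topological sector of $\A\otimes\A$}

Put $\D=\A\otimes\A$, $\Om_2=\Om\otimes\Om$ and $U_2=U\otimes U$. For an
interval $K$, let $\sqrt K$ be its preimage under $\th\mapsto2\th$. A branch of
the square root on $K$ defines an isomorphism $\rho_K:\D(K)\to\A(\sqrt K)$, and
changing the branch composes it with the flip \cite[Sect.~4]{LX}. These maps are
covariant under the representation $U^{(2)}$ of $G$ on $\H$ obtained by lifting
M\"obius maps to the double cover. Its Hamiltonian is $L_0/2+c/16$. By the
construction of $\rho$, formula (\ref{inner}) holds for $U^{(2)}$, with $\rho$
and $U_2$ in place of $\pi$ and $U$.

We use the coordinate $y=\tan\th$ near $\th=0$ and near $\th=\pi$, and set
\[
E_r\equiv\{|y|<r\},\qquad E\equiv E_1=\sqrt I,\qquad
M_r\equiv\hat\A(E_r),\qquad M\equiv M_1\ .
\]
The lift $\tilde\delta_t$ of $\delta_t$ is $y\mapsto e^{-t}y$. So
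$\a_t\equiv\Ad U(\tilde\delta_t)$ maps $M_r$ onto $M_{re^{-t}}$. The map
$y\mapsto y+u$ is implemented by $e^{iuH}$, where $H=T(\cos^2\th)+c/16\geq0$.
From now on $\nabla$ refers to $U^{(2)}$:
\[
\nabla=e^{-2\pi T(k_E)},\qquad k_E\equiv\tfrac12\cos2\th,\qquad\beta(k_E)=0\ .
\]

\subsection{The canonical weight}

Fix an interval $I_0$ with closure in $I$, and put $K_0=I_0'$. We identify $\H$
with $\H\otimes\H$ by a unitary that makes $\rho_{K_0}$ the identity, for one of
the two branches. The vectors $\Om$ and $\Om_2$ must then be distinguished. We
have $M=\D(I)$, and we let $\Delta,J$ be the modular objects of $(M,\Om_2)$.

For $g=\Lambda_I(u)$, and for $g=\delta_t$ with $t\geq0$, the unitary
$z(g)\equiv U^{(2)}(g)U_2(g)^*$ commutes with $\D(I')$ and so lies in $M$. In
particular $\nabla^{iu}\Delta^{-iu}$ is a modular cocycle. By Connes' theorems
\cite{Co,T} there is a normal, semifinite, faithful weight $\psi$ on $M$ with
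$\nabla=d\psi/d\varphi'$, where $\varphi'$ is the state of $\Om_2$ on
$M'=\A(E')$. It satisfies
\begin{equation}\label{weight}
\psi(XX^*)=\|\nabla^{1/2}X\Om_2\|^2,\qquad X\in M\ ,
\end{equation}
and its GNS map in the standard form is $\Gamma(x)=J\nabla^{1/2}x^*\Om_2$.

\begin{lemma}\label{finite}
If $\psi(1)<\infty$, then $\mu_\A<\infty$.
\end{lemma}
\begin{proof}
The rotation by $\pi/2$ exchanges $E$ with $E'$ and $\nabla$ with $\nabla^{-1}$.
It carries $\varphi'$ to a state $\varphi$ on $\A(E)$, and $\psi$ to a weight
$\psi'$ on $\A(E)'$, with $\nabla=d\varphi/d\psi'$. So the modular group of
$\psi$ restricts on the factor $\A(E)$ to that of $\varphi$. By Takesaki's
theorem, $\psi=\kappa\,\varphi\cdot{\cal E}$ for a conditional expectation
${\cal E}:M\to\A(E)$, where $\kappa=\psi(1)=\psi'(1)$. Hence
\[
d(\varphi\cdot{\cal E})/d\varphi'=d\varphi/d(\kappa\psi')\ .
\]
This is the equation that defines the dual operator valued weight
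${\cal E}^{-1}$ in \cite{Ko}. It gives $\varphi'\cdot{\cal E}^{-1}=\kappa\psi'$,
so the index of ${\cal E}$ is $\kappa^2$.
\end{proof}

\subsection{The product with the reflected sector}\label{annulus}

Write $\check K$ and $\check g$ for the reflections of an interval and of a
diffeomorphism under $\th\mapsto\pi-\th$. Recall that $J$ implements this
reflection on $\D$ and on $U_2$. Put
$\bar\rho_K=\Ad J\cdot\rho_{\check K}\cdot\Ad J$. On intervals containing
$\pi/2$ we choose the branches that make $\rho$ and $\bar\rho$ the identity near
$\pi/2$.

The intervals $K_0$ and $\check K_0$ cover $S^1$. On their intersection
$\bar\rho_{K_0}$ and $\rho_{\check K_0}$ agree: both are the identity on the
component around $\pi/2$, and the flip on the component around $-\pi/2$. They
glue to a representation $\Theta$ of $\D$. Indeed, every interval lies in an
interval $K$ that contains the closure of $I'$ or of $I$. In the first case
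$\bar\rho_K$ maps $\D(K)$ into itself, by Haag duality, and we put
$\Theta_K=\rho_K\cdot\bar\rho_K$. In the second case we put
$\Theta_K=\bar\rho_K\cdot\rho_K$. On small subintervals of $K_0$ or of
$\check K_0$ these maps agree with $\bar\rho_{K_0}$ or $\rho_{\check K_0}$. By
additivity they are therefore compatible.

The restrictions of $\Theta$ to the two tensor factors are commuting
representations of $\A$, and by (\ref{inner}) $L_0^\Theta$ is the sum of their
Hamiltonians. By Prop.~\ref{closed},
\begin{equation}\label{spec}
\Sp L_0^\Theta\subset\Sigma+\Sigma\ .
\end{equation}

\begin{proposition}\label{laplace}
For $t\geq0$, the map $\a_t$ preserves $\psi$ on positive elements of finite
weight. Let $x\in M$ be a projection with $\psi(x)<\infty$, and let
$\eta=\nabla^{1/2}X\Om_2$ with $X\in M$. There is a complex measure $\nu$ on
$\Sp L_0^\Theta$ such that
\[
\langle\eta,\a_t(x)\eta\rangle=\int e^{-ts}\,d\nu(s)\quad(t\geq0),\qquad
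\|\nu\|\leq\|X\|\,\|\eta\|\,\psi(x)^{1/2}\ .
\]
\end{proposition}
\begin{proof}
Put $V(g)=z(g)JU^{(2)}(\check g)J$. The modular operator $\Delta_\psi$ of $\psi$
satisfies $\Delta_\psi^{iu}=V(\Lambda_I(-2\pi u))$. Now let $x\in M$ be any
element with $\psi(x^*x)<\infty$. We have $\a_t(x)=z(\delta_t)v$, where $v\in M$
and $v^*\Om_2=U^{(2)}(\delta_t)x^*\Om_2$. The second relation in (\ref{bdl})
gives
\begin{equation}\label{gns}
\Gamma(\a_t(x))=z(\delta_t)\Gamma(v)=V(\delta_t)\Gamma(x)\ .
\end{equation}
This proves the first assertion.

For $g$ close to the identity write $g=g_1g_2$ with $g_1\in\Diff(I)$ and
$g_2\in\Diff(K_0)$. Up to phases, (\ref{inner}) gives
\[
z(g)=\rho_I(U_2(g_1))\,U_2(g_1)^*,\qquad
JU^{(2)}(\check g)J=U_2(g_1)\,\bar\rho_{K_0}(U_2(g_2))\ .
\]
So $V(g)=U_\Theta(g)$ up to a phase. By the semigroup law this holds for all
$\Lambda_I(u)$ and all $\delta_t$, $t\geq0$. In particular $\Delta_\psi$ is a
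positive multiple of the operator $\nabla$ of $U_\Theta$.

We have $\eta=J\Gamma(X^*)$, so $x\eta=JX^*J\Gamma(x)$. For self-adjoint $x$
this gives
\[
\langle\eta,x\eta\rangle=\langle J\Gamma(XX^*),\Gamma(x)\rangle
=\langle\Delta_\psi^{1/4}\Gamma(XX^*),\Delta_\psi^{1/4}\Gamma(x)\rangle\ .
\]
By (\ref{gns}) and (\ref{bdl}) for $U_\Theta$, we obtain
\[
\langle\eta,\a_t(x)\eta\rangle=
\langle\Delta_\psi^{1/4}\Gamma(XX^*),\
e^{-tL_0^\Theta}\Delta_\psi^{1/4}\Gamma(x)\rangle
\]
up to a phase that depends only on $t$. The choice $x=XX^*$ shows that the phase
is $1$. Finally $\|\Delta_\psi^{1/4}\Gamma(x)\|\leq\|\Gamma(x)\|$ for
self-adjoint $x$, and $\|\Gamma(XX^*)\|\leq\|X\|\,\|\eta\|$.
\end{proof}

The following corollary is the only place where countability enters.

\begin{corollary}\label{shorten}
Assume that $\Sigma$ is countable, and let $A>0$ and $0<\e<1$. The following
holds for all sufficiently large integers $t$. If $x\in M$ is a projection with
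\[
\psi(x)\leq e^{At},\qquad\omega(\a_t(x))\geq e^{-At}\ ,
\]
then $\omega(\a_j(x))\geq e^{-(A+2)t}$ for some integer $0\leq j\leq\e t$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{approx} to $\F=M$, $V=U^{(2)}$, $U_0=U_2$. We take for $\N$ the
vacuum Hamiltonian of $\A$, with $s=2$, $D=e^{c/8}$ and $N=1$. As $[\N<1]\H$ is
the line through $\Om$, we get vectors $\eta=\nabla^{1/2}X_k\Om_2$ with
$\|\eta-\Om\|\leq Ce^{-k}$ and $\|X_k\|\leq Ce^{Ck}$. Take
$k=\lceil(A+3)t\rceil$.

By (\ref{spec}), the set $Z=\{0\}\cup\exp(-\Sp L_0^\Theta)$ is countable and
compact. Let $Q$ be the polynomial of Lemma \ref{poly}, for a constant $R$ to be
chosen. Integrating $z^t-Q(z)$, with $z=e^{-s}$, against the measure of
Prop.~\ref{laplace}, we get
\[
e^{-At}\leq3^t\max_{j\leq\e t}\omega(\a_j(x))+C\,3^te^{-k}+Ce^{Ck+At-Rt}\ .
\]
If $R$ is large in terms of $A$, the last two terms are $o(e^{-At})$.
\end{proof}

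\section{Energy estimates}

The results of this section hold for every conformal net.

\subsection{From states of bounded energy to the vacuum}

\begin{lemma}\label{flat}
Let $t$ be a large integer, and let $f$ be a field whose zeros have slope
$\pm1$. Suppose that
\begin{equation}\label{flatness}
\|f\|_\infty\leq A/t,\quad\|f''\|_1\leq A,\quad\|f'''\|_1\leq e^{At},\quad
|\beta(f)|\leq At\ .
\end{equation}
Then $\big\|[\,|\hat T(f)|>C_At\,]\,P_{t^2}\big\|\leq C_At^{-1/2}$.
\end{lemma}
\begin{proof}
Here constants may depend on $A$. Put $N=t^2$, $B=\lceil t^{3/2}\rceil$,
$B_i=2^iB$ and $m_i=\min(1,e^{At}/B_i)$. Let $f_i$ be the part of $f$ with
Fourier modes $B_i\leq|n|<2B_i$. Then $\|f_i\|_\infty\leq Cm_i/B_i$ and
$\|f_i'\|_2\leq Cm_iB_i^{-1/2}$. Since $T(f_i)$ raises the energy by less than
$2B_i$, (\ref{comp}) gives
\[
\|T(f_i)P_{2N}\|\leq Cm_i(1+N/B_i)\ .
\]
The terms with $B_i<2N$ add up to at most $CN/B\leq C\sqrt t$. For $B_i\geq2N$,
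the range of $T(f_i)P_{2N}$ has energies in $[B_i,3B_i)$. These ranges are
orthogonal when the indices differ by at least $2$, and $\sum m_i^2\leq Ct$.
Hence, for $K\leq2N$,
\[
\|(1-P_{K+B})\hat T(f)P_K\|\leq C\sqrt t\ ,\qquad
\|P_{K+B}\hat T(f)P_K\|\leq C_0t\ ,
\]
where the second bound comes from (\ref{comp}) applied to $f$. With
$q=[\,|\hat T(f)|>2C_0t\,]$ we get
\[
\|qP_K\|\leq\frac{\|q\hat T(f)P_K\|}{2C_0t}
\leq\tfrac12\|qP_{K+B}\|+Ct^{-1/2}\ .
\]
Iterate this $\lfloor N/B\rfloor$ times, starting from $K=N$.
\end{proof}

We shall build fields satisfying (\ref{flatness}) by two operations.

{\it Filling.} Suppose that $f$ is given, with one sign, near the two ends of an
arc of length $\ell\geq1$. Assume that there $t^{-5}/C\leq|f|\leq Ct^{-3}$ and
$|f^{(j)}|\leq C|f|^{1-j}$ for $j\leq3$. Continue $|f|$ from both ends with
slope $1$ up to a plateau of height $b/t$, where $1/C\leq b\leq C$. Round each
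corner on the scale of the local value of $|f|$. This contributes at most $C$ to
$\|f''\|_1$ and $t^C$ to $\|f'''\|_1$. The time on the arc is
$t\ell/b+O(\log t)$, and it depends continuously on $b$.

{\it Speeding up.} Suppose that near a zero $f$ equals a given field $k$ with
$|k'|+\int|k''|\leq C$ and $|k''|+|k'''|\leq t^C$, on a neighbourhood of size at
least $t^{-5}/C$. On one side of the zero use the coordinate $u=\int d\th/k$,
which sends the zero to infinity. Multiply $f$ by $1+\chi(u)$, where $\chi$ is a
plateau function of height $1$, with ramps of a fixed shape and length $\ell$.
This lowers the time by $\ell/2+O(1)$, so it can lower it by any prescribed
amount between $t/C$ and $Ct$. The support of $\chi$ stays at distance at least
$e^{-Ct}$ from the zero. Since
\[
((1+\chi)k)''=(\chi_{uu}+\chi_uk')/k+(1+\chi)k''\ ,
\]
the operation contributes at most $C$ to $\|f''\|_1$ and $e^{Ct}$ to
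$\|f'''\|_1$.

For the fields obtained below we also have $|\beta(f)|\leq Ct$. Indeed
$|f'|\leq C$, and the total time outside $e^{-Ct}$-neighbourhoods of the zeros
is at most $Ct$. Inside these neighbourhoods $f=k$, and the integrand of
$\beta(f)$ is at most $t^C$.

\begin{proposition}\label{lower}
Let $t$ be a large integer, $t^{-4}\leq w\leq t^{-3}$, and let
$\xi\in P_{t^2}\H$ be a unit vector.

$(a)$: There is a projection $p\in M_w$ with $\psi(p)\leq e^{Ct}$ and
$\|(1-p)\xi\|\leq Ct^{-1/2}$.

$(b)$: For all $x\in M_{5w}$ with $\|x\|\leq1$,
\[
\|x\xi\|\leq e^{Ct}\|\a_t(x)\Om\|+Ct^{-1/2}\ .
\]
\end{proposition}
\begin{proof}
$(a)$: Let $w=e^{-s}$ and
\[
k=(\tilde\delta_s)_*k_E=(w^2\cos^2\th-\sin^2\th)/2w\ .
\]
Put $f=k$ on $E_{2w}$ and fill the two remaining arcs, with $b=1$. On each of
them $f$ has time of order $t$, while $k$ has time $O(1)$. Speed up in
$E_{2w}\setminus E_w$ so as to cancel the difference on each arc of $E_w'$. Then
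$f$ satisfies (\ref{flatness}), and $f=h_*k_E$ for a diffeomorphism $h$ equal to
$\tilde\delta_s$ on $E$.

By (\ref{cov}) and Lemma \ref{flat}, $\xi_1=U(h)^*\xi$ is within $Ct^{-1/2}$ of
the spectral subspace $|\log\nabla|\leq Ct$. By the density of $M\Om_2$ and
(\ref{filter}), there is $X\in M$ with
\[
\|X\Om_2-\xi_1\|\leq Ct^{-1/2},\qquad\|\nabla^{1/2}X\Om_2\|\leq e^{Ct}\ .
\]
Let $p_0=[XX^*>1/t]$. Then $\psi(p_0)\leq e^{Ct}$ by (\ref{weight}), and
$\|(1-p_0)X\|\leq t^{-1/2}$. Take $p=\a_s(p_0)=U(h)p_0U(h)^*$.

$(b)$: Let $K$ be the interval of length $t^{-5}$ centred at $-\pi/2$, and let
$2K$ be the concentric interval of twice that length. Let
$K_1=(-\th_0,\pi+\th_0)$, where $\sin\th_0=7we^{-t}$, so that
$k_{K_1}=(\sin\th+\sin\th_0)/\cos\th_0$. Put
\[
f=k_{K'}\ \text{ on }2K,\qquad
f=(\tilde\delta_{-t})_*k_{K_1}\ \text{ on }E_{6w}\ .
\]
On $E_{6w}$ this field is positive, of order $w$, with bounded derivatives. To
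leading order it is $7w\pm y$.

Fill the three remaining arcs. On the upper one, choose $b$ so that the time of
$f$ equals the time of $k_{K_1}$ on the image of that arc under
$\tilde\delta_t$. This is possible because the latter is $2t+O(\log t)$. On the
other two take $b=1$. Finally speed up in $2K\setminus K$, so that $f=g_*k_{K'}$
with $g\in\Diff(K')$. Again $f$ satisfies (\ref{flatness}).

Let $g_1$ be the M\"obius map from $K'$ onto $K_1$ for which $g_1g^{-1}$ fixes
$\th=0$. On $E_{6w}$ both $g_1g^{-1}$ and $\tilde\delta_t$ carry $f$ to
$k_{K_1}$. They agree at $\th=0$, and the times on the upper arc match, so they
agree on $E_{6w}$. With $\Om_1=U(g)\Om$ we therefore have
\[
\|x\Om_1\|=\|\a_t(x)\Om\|,\qquad x\in M_{5w}\subset\A(K')\ .
\]
The modular operator of $(\A(K'),\Om_1)$ is $\Delta_1=e^{-2\pi\hat T(f)}$.

By Prop.~\ref{normal}$(a)$, the states of $\xi$ and $\Om$ on $\A(K)$ differ in
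norm by at most $C/t$. So the vector that represents the first one in the
natural cone is within $Ct^{-1/2}$ of $\Om$. It follows that
$\|\xi-v\Om_1\|\leq Ct^{-1/2}$ for a contraction $v\in\A(K')$; here we used that
$U(g)\in\A(K')$. By Lemma \ref{flat}, for a suitable $n\leq Ct$,
\[
\|\xi-\chi_n(\log\Delta_1)v\Om_1\|\leq Ct^{-1/2}\ .
\]
Smearing $v$ with the modular group, as in (\ref{filter}), we can write
$\chi_n(\log\Delta_1)v\Om_1=\Delta_1^{1/2}v_1\Om_1$, with $v_1\in\A(K')$ and
$\|v_1\|\leq Ce^n$. By Tomita's theorem this vector is $v'\Om_1$, with
$v'\in\A(K)$ of the same norm. Since $x$ commutes with $v'$, the claim follows.
\end{proof}

\subsection{From the vacuum to states of bounded energy}

\begin{lemma}\label{bulk}
Let $K$ be an interval, $k=k_K$, and $u=\int d\th/k$. Let $\chi(u)$ be smooth,
with $0\leq\chi\leq1/2$ and $|\chi_u|\leq1$, and supported in a $u$-interval of
length $\ell\geq1$. If $x\in\A(K')$ is a non-zero contraction and
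$\xi=x\Om/\|x\Om\|$, then
\[
\langle\xi,T(\chi k)\xi\rangle\leq C\ell-\tfrac1\pi\log\|x\Om\|\ .
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be the vector in the natural cone that represents the state of $\xi$
on $\A(K)$. It is fixed by the modular conjugation. Hence $\zeta=v'\Om=v\Om$,
with $v'\in\A(K')$, $v\in\A(K)$ and $\|v\|=\|v'\|\leq\|x\Om\|^{-1}$. So $\zeta$
is in the domain of $T(k)$, with $\langle\zeta,T(k)\zeta\rangle=0$. It is also
in the domain of every $T(f)$ with $f$ supported in $K$.

Choose $0\leq\tilde\chi\leq1$, with $|\tilde\chi_u|\leq1$ and support of length
at most $C\ell$ disjoint from that of $\chi$, so that $a=1-\chi+\tilde\chi$
satisfies $\int(1/a-1)\,du=0$. Then $ak=g_*k$ with $g\in\Diff(K)$. Integrating
by parts and using $k'^2-k^2-2kk''=1$, we find
\[
\beta(ak)=\frac c{48\pi}\int\Big(\frac{a_u^2}a+a-\frac1a\Big)du\leq C\ell\ .
\]
As $U(g)^*v\in\A(K)$, Jensen's inequality and (\ref{cov}) give
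\[
\exp\big(-2\pi\langle\zeta,\hat T(ak)\zeta\rangle\big)
\leq\|e^{-\pi T(k)}U(g)^*v\Om\|^2\leq\|x\Om\|^{-2}\ .
\]
This is the desired bound, with the extra term
$\langle v'^*v'\Om,T(\tilde\chi k)\Om\rangle$ on the right. Now translate
$\tilde\chi$ to infinity in the variable $u$. The extra term tends to $0$,
because the dilations converge weakly to the projection onto $\Om$.
\end{proof}

Fix a large number $N$ and an element $a\in M$ with $0\leq a\leq1$. For small
$r>0$, let $g_{r,u}$ be a diffeomorphism that acts on the components of $E$
around $0$ and $\pi$ by
\[
y\mapsto r(y+u+3)\qquad\text{and}\qquad y\mapsto r(y+u-3)
\]
respectively. Let $\nu_N$ be the centred Gaussian measure with standard
deviation $N^{-1/3}$, conditioned on $[-1,1]$. We define the smoothed observable
\begin{equation}\label{br}
b_r\equiv\int\Ad U(g_{r,u})(a)\,d\nu_N(u)\ .
\end{equation}
Then $0\leq b_r\leq1$, $b_r\in M_{5r}$ and $\a_j(b_r)=b_{re^{-j}}$. For
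$|u|\leq1$, both components of $g_{r,u}E$ lie in the upper arc of $E_r'$. Hence
\begin{equation}\label{commute}
b_r\ \text{ commutes with }\ M_r\ .
\end{equation}

\begin{proposition}\label{upper}
Let $A>0$, and let $N$ be large in terms of $A$. Let $N^{1/2}\leq t\leq N^{0.51}$
and $e^{-t}\leq r\leq N^{-2}$. If $\omega([b_r\geq\gamma])\geq e^{-At}$, there
is a unit vector $\xi\in\H$ with
\[
\langle\xi,a\xi\rangle\geq\gamma-2N^{-1/40},\qquad
\langle\xi,L_0\xi\rangle\leq C_A\big(N^{14/15}+t\log(1/r)\big)\ .
\]
\end{proposition}
\begin{proof}
Here constants may depend on $A$. We first condition the vacuum on the event,
then bound the energy of the resulting vector, and finally apply a
diffeomorphism.

Let $m=\lceil N^{3/5}\rceil$. There is $\gamma'\in[0,1]$, $\gamma'\geq\gamma$,
such that the spectral measure of $b_r$ in $\Om$ gives mass at least $e^{-Ct}$
to the $m^{-1/2}$-neighbourhood of $\gamma'$. Put
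\[
Q(z)=\big(1-(z-\gamma')^2\big)^m,\qquad x=Q(b_r),\qquad\zeta=x\Om/\|x\Om\|\ .
\]
Then $0\leq x\leq1$ and $\|x\Om\|\geq e^{-Ct}$. For $z\in[0,1]$ with
$|z-\gamma'|\geq N^{-1/40}$ we have $Q(z)\leq\exp(-N^{0.55})$. Hence
$\langle\zeta,b_r\zeta\rangle\geq\gamma-2N^{-1/40}$. By (\ref{br}) there is
$u\in[-1,1]$ such that, with $g=g_{r,u}$,
\begin{equation}\label{value}
\langle\zeta,\Ad U(g)(a)\zeta\rangle\geq\gamma-2N^{-1/40}\ .
\end{equation}

Put $\sigma=rN^{-1/3}$. The operator $b_r$ is the average of a contraction under
$\Ad e^{isH}$, with a truncated Gaussian of width $\sigma$. So
$\|[H,b_r]\|\leq C/\sigma$, and $\|Hx\Om\|\leq Cm/\sigma$. The average
$\tilde b$ with the full Gaussian satisfies
\[
\|b_r-\tilde b\|\leq Ce^{-N^{2/3}/2},\qquad
\|e^{\sigma H}\tilde b\,e^{-\sigma H}\|\leq e^{1/2}\ .
\]
Since $\Om$ is an analytic vector for $H$, we get
$\|e^{\sigma H}Q(\tilde b)\Om\|\leq C^m$. Also
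$\|x-Q(\tilde b)\|\leq Cme^{-N^{2/3}/2}$. Therefore
$\|[H>C_1m/\sigma]\,x\Om\|\leq e^{-m}$ for a suitable $C_1$. As $m/t\to\infty$,
it follows that
\begin{equation}\label{hot}
\langle\zeta,H\zeta\rangle\leq
\frac{C_1m}\sigma+\frac{e^{-m}\|Hx\Om\|}{\|x\Om\|^2}
\leq\frac{CN^{14/15}}r\ .
\end{equation}

Let $K_\pm$ be the two arcs of $E_{5r}'$, so that $x\in\A(K_\pm)'$. Let
$f_\pm=\chi k_{K_\pm}$, where $\chi$ is as in Lemma \ref{bulk}, equals $1/2$ on
$K_\pm\setminus E_{7r}$, and has $\ell\leq2\log(1/r)+C$. Then
\begin{equation}\label{cold}
\langle\zeta,T(f_\pm)\zeta\rangle\leq Ct,\qquad|f_\pm'|\leq C,\qquad
f_++f_-\geq|\sin\th|/C\ \text{ outside }E_{7r}\ .
\end{equation}
The field $F=\cos^2\th+f_++f_-$ is bounded below by a positive constant, and has
bounded derivative. So $L_0\leq C\,T(F)+C$ by (\ref{qei}). With (\ref{hot}) and
(\ref{cold}) this gives
\begin{equation}\label{total}
\langle\zeta,L_0\zeta\rangle\leq CN^{14/15}/r\ .
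\end{equation}

On $gE\subset E_{5r}$ the field $g_*1$ lies between $r/2$ and $2r$, and has
bounded derivative. Extend it to a field $f_0$ with $r/2\leq f_0\leq100r$ and
$|f_0'|\leq C$, equal to $100r$ outside the $r/100$-neighbourhood of $gE$. Apply
(\ref{qei}) to $200r-f_0$ and use (\ref{total}) to get
$\langle\zeta,T(f_0)\zeta\rangle\leq CN^{14/15}$.

Consider $f=f_0+\lambda_+f_++\lambda_-f_-$ with $\lambda_\pm\geq0$. On each arc
of $(gE)'$, the part inside $E_{7r}$ has time less than $1/2$. By (\ref{cold})
the rest has time at most $C\log(1/r)/\lambda_\pm$, while its time is large for
$\lambda_\pm=0$. So we can choose $\lambda_\pm\leq C\log(1/r)$ such that both
arcs have time $\pi/2$, which is the length of the arcs of $E'$. Then $f=h_*1$
for a diffeomorphism $h$ equal to $g$ on $E$.

Put $\xi=U(h)^*\zeta$. The first assertion is (\ref{value}). We have
$|f'|\leq C\log(1/r)$ and $\int d\th/f=2\pi$, so
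$\beta(f)\leq C\log^2(1/r)$. By (\ref{cov}) and (\ref{cold}),
\[
\langle\xi,L_0\xi\rangle=\langle\zeta,T(f)\zeta\rangle+\beta(f)
\leq CN^{14/15}+Ct\log(1/r)\ .\qedhere
\]
\end{proof}

\section{Countably many weights imply $\mu_\A<\infty$}

For $a\in M$ with $0\leq a\leq1$, let $S_N(a)$ be the supremum of $\phi(a)$ over
the normal states $\phi$ of $B(\H)$ with $\phi(L_0)\leq N$.

\begin{proposition}\label{halve}
If $\Sigma$ is countable, then for all large $N$, uniformly in $a$,
\[
S_N\big(\a_{2\log N}(a)\big)\leq S_{N/2}(a)+CN^{-1/100}\ .
\]
\end{proposition}
\begin{proof}
Let $\phi(L_0)\leq N$, $w=N^{-2}$ and $s=2\log N$. Fix a field $f$ equal to
$\cos^2\th$ near $0$ and to $-\cos^2\th$ near $\pi$. Then $b_w$ is an average of
the operators $\Ad(e^{iwuH}e^{3iwT(f)})(\a_s(a))$ with $|u|\leq1$. We have
\[
|e^{ivT(f)}-1|^2\leq2|v|\,|T(f)|\leq C|v|(1+L_0)\ ,
\]
and likewise for $H$. Therefore
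\begin{equation}\label{smooth}
\phi(b_w)\geq\phi(\a_s(a))-CN^{-1/2}\ .
\end{equation}

Let $n=\lfloor N^{1/100}\rfloor$. Taking quantiles of $b_w$ and of $L_0$ in the
state $\phi$, we find numbers $\gamma_i\in[0,1]$ and $e_i\geq0$, for
$i=1,\dots,n$, with
\begin{gather*}
\phi([b_w\geq\gamma_i])\geq\frac in,\qquad
\frac1n\sum_i\gamma_i\geq\phi(b_w)-\frac1n\ ,\\
\phi([L_0>e_i])\leq\frac i{4n},\qquad\frac1n\sum_ie_i\leq4N\ .
\end{gather*}
Let $t_i$ be the least integer with $t_i^2>N+e_i$. Then
$N^{1/2}\leq t_i\leq N^{0.51}$, so $t_i^{-4}\leq w\leq t_i^{-3}$. Moreover
$\frac1n\sum t_i^2\leq CN$.

Fix $i$, and write $t=t_i$ and $q=[b_w\geq\gamma_i]$. The triangle inequality in
the GNS space of $\phi$ gives
\[
\|qP_{t^2}\|\geq\sqrt{i/n}-\sqrt{i/4n}\geq\frac1{2\sqrt n}\ .
\]
Choose a unit vector $\xi\in P_{t^2}\H$ with $\|q\xi\|\geq1/(2\sqrt n)$, and let
$p$ be given by Prop.~\ref{lower}$(a)$. By (\ref{commute}), $x=qp$ is a
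projection in $M_{5w}$. It satisfies $\psi(x)\leq e^{Ct}$ and
$\|x\xi\|\geq1/(2\sqrt n)-Ct^{-1/2}$. As $t^{-1/2}\leq N^{-1/4}$,
Prop.~\ref{lower}$(b)$ gives $\omega(\a_t(x))\geq e^{-Ct}$.

Let $0<\e<1/2$. For large $N$, Cor.~\ref{shorten} gives $j\leq\e t$ with
\[
\omega(\a_j(q))\geq\omega(\a_j(x))\geq e^{-Ct}\ ,
\]
where $C$ does not depend on $\e$. Now $\a_j(q)=[b_r\geq\gamma_i]$ for
$r=we^{-j}$, and $\log(1/r)\leq2\e t$. By Prop.~\ref{upper} there is a unit
vector $\xi_i$ with
\[
\langle\xi_i,a\xi_i\rangle\geq\gamma_i-2N^{-1/40},\qquad
\langle\xi_i,L_0\xi_i\rangle\leq C(N^{14/15}+\e t_i^2)\ .
\]
The average of these $n$ vector states has energy at most $C(N^{14/15}+\e N)$.
This is less than $N/2$ if $\e$ is fixed small enough and $N$ is large. By
(\ref{smooth}), its value on $a$ is at least $\phi(\a_s(a))-CN^{-1/100}$.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be a local conformal net on $S^1$. Exactly one of the following holds:
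\begin{itemize}
\item[$(a)$] $\A$ is completely rational;
\item[$(b)$] the lowest weights of the irreducible sectors of $\A$ form a set of
cardinality $2^{\aleph_0}$, and $\A$ has exactly $2^{\aleph_0}$ irreducible
sectors.
\end{itemize}
\end{theorem}
\begin{proof}
The two cases exclude each other by \cite{KLM}. Suppose first that $\Sigma$ is
uncountable. It is closed by Prop.~\ref{closed}, so it has cardinality
$2^{\aleph_0}$, and so has the set of the $h_\pi$. There are at most
$2^{\aleph_0}$ sectors, since a representation is determined by the images of
countably many operators. Thus $(b)$ holds.

Suppose now that $\Sigma$ is countable. Put $N_i=2^iN_0$ and
$s_i=\sum_{l=1}^i2\log N_l$. The errors in Prop.~\ref{halve} form a geometric
series. So we can fix $N_0$ such that, for all $i$ and all $a\in M$ with
$0\leq a\leq1$,
\[
\omega(\a_{s_i}(a))\leq S_{N_i}(\a_{s_i}(a))\leq S_{N_0}(a)+\tfrac14\ .
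\]
The states of energy at most $N_0$ form a norm precompact set, because every
$P_N$ has finite rank. As $\psi$ is semifinite, there is $e\in M$ with
$0\leq e\leq1$, $\psi(e)<\infty$ and $S_{N_0}(1-e)\leq1/4$. Taking $a=1-e$, we
get
\[
\omega(\a_{s_i}(e))\geq\tfrac12\qquad\text{for all }i\ .
\]
A weak limit point of $\a_{s_i}(e)$ lies in every $M_r$. It commutes with the
algebras of the upper and lower half-circles, which generate $B(\H)$. It is
therefore a scalar, at least $1/2$. By Prop.~\ref{laplace},
$\psi(\a_{s_i}(e))=\psi(e)$, and the lower semicontinuity of $\psi$ gives
$\psi(1)\leq2\psi(e)<\infty$. By Lemma \ref{finite}, $\mu_\A<\infty$. Hence $\A$
is completely rational by \cite[Th.~5.3]{LX}.
\end{proof}

\section{Some consequences}

\begin{corollary}
For a local conformal net $\A$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\A$ is completely rational;
\item[$(ii)$] $\A$ has finitely many irreducible sectors;
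\item[$(iii)$] $\A$ has fewer than $2^{\aleph_0}$ irreducible sectors;
\item[$(iv)$] $h_\pi$ is rational for every irreducible representation $\pi$;
\item[$(v)$] every representation of $\A$ is a direct sum of irreducible ones.
\end{itemize}
\end{corollary}
\begin{proof}
By \cite{KLM}, $(i)$ implies $(ii)$, $(iii)$ and $(v)$. It also implies $(iv)$:
the numbers $e^{2\pi ih_\pi}$ are the twists of a modular tensor category
\cite{GL,KLM}, hence roots of unity \cite{V}. Each of $(ii)$, $(iii)$ and $(iv)$
implies $(i)$ by Theorem \ref{main}.

If $(i)$ fails, then $\Sigma$ is closed and uncountable, so it carries a
probability measure without atoms. By Prop.~\ref{closed} and its proof, this
measure is a spectral measure of $L_0$ in some representation. In a direct sum
of irreducible representations $L_0$ has pure point spectrum, so $(v)$ fails.
\end{proof}

Under any of these conditions, all irreducible sectors have conjugates and the
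braiding is non-degenerate \cite{KLM}. In the other direction we have:

\begin{corollary}
Suppose that $\A$ is not strongly additive, or that it has an irreducible sector
of infinite index. Then $\A$ has continuum many irreducible sectors with
distinct transcendental lowest weights.
\end{corollary}
\begin{proof}
Such a net is not completely rational, and the algebraic numbers are countable.
\end{proof}

\noindent{\bf Remark.} In case $(b)$ of Theorem \ref{main} the set $\Sigma$
contains a perfect set. Our argument does not decide whether it must contain an
interval.

\appendix
\section{Polynomial approximation on countable sets}

The following lemma is a form of the classical fact that a countable compact set
has logarithmic capacity zero.

\begin{lemma}\label{poly}
Let $Z\subset[0,1]$ be countable and compact, $0<\e<1$ and $R>0$. For all large
integers $t$ there is a polynomial $Q$ of degree at most $\e t$ such that
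$|z^t-Q(z)|\leq e^{-Rt}$ on $Z$, and the absolute values of the coefficients of
$Q$ sum to at most $3^t$.
\end{lemma}
\begin{proof}
Let $w_1,w_2,\dots$ exhaust $Z$, and let $0<\eta<1$. The continuous functions
$\prod_{i\leq l}|z-w_i|^{2^{-i}}$ decrease to $0$ on $Z$. By Dini's theorem one
of them is at most $\eta$ on $Z$. For that $l$, the polynomial
$B(z)=\prod_{i\leq l}(z-w_i)^{2^{l-i}}$ has degree $d<2^l$, and
$|B|\leq\eta^d$ on $Z$.

Let $m=d\lfloor\e t/d\rfloor$, and let $z_1,\dots,z_m$ be the roots of $B^{m/d}$
with multiplicity. Denote by $h_j$ the complete homogeneous symmetric
polynomials. Newton's interpolation formula reads
\[
z^t=\sum_{i<m}h_{t-i}(z_1,\dots,z_{i+1})\prod_{j\leq i}(z-z_j)
+h_{t-m}(z_1,\dots,z_m,z)\,B(z)^{m/d}\ .
\]
Let $Q$ be the first sum. The polynomial $h_{t-i}$ in $i+1$ variables has
$\binom ti$ monomials. So the absolute values of the coefficients of $Q$ sum to
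at most $\sum_i\binom ti2^i\leq3^t$, and the remainder is at most $2^t\eta^m$ on
$Z$. For large $t$ we have $m\geq\e t/2$, and it suffices to choose $\eta$ with
$2\eta^{\e/2}\leq e^{-R}$.
\end{proof}

\end{document}
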